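\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{result}{Result}
\newtheorem*{lemma}{Lemma}
\newcommand{\ii}{{\rm i}}
\newcommand{\ee}{{\rm e}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\RE}{Re}

\begin{document}

\title{Supply Networks of Non-Identical Production Units:\\
From Loop Lengths to Exact Stability Thresholds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Supply networks can develop growing oscillations although each production
unit is stable on its own. For identical units, the onset follows from the
eigenvalues of the input matrix. We treat units with arbitrary individual
parameters, connected by networks of any size whose loops contain at most
$m$ units.

We derive a necessary and sufficient condition for all these networks to be
stable at all feedback gains. At each frequency, it is one inequality for the
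$m$ largest phase lags. If it fails, already a simple supply circle shows
growing oscillations. If it holds, no network amplifies demand variations more
than the worst sequential supply chain. A sharper sufficient test is given for
prescribed gains.

The improvement over the small phase theorem is unbounded: one resonant unit
with a small phase excess $\delta$ among neutral units tolerates loops of
length about $4\pi^2/\delta^2$ instead of $\pi/\delta$. The results also
determine when heterogeneity stabilizes a production system and when it
destabilizes it.
\end{abstract}

\section{Introduction}

Production systems consist of units which adjust their output to their own
inventories. Helbing and L\"ammer \cite{HL}, building on joint work with
several coauthors \cite{HLWB,HLSSP}, have shown that the network of material
flows can turn these adjustments into growing oscillations. Their instability
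lines are exact for identical sectors, but only approximate for coupled
sectors with different parameters. Simulations indicate that such differences
can reduce the bullwhip effect \cite{NJP}, and Ref.~\cite{HL} lists their role
as an open problem.

For identical units, stability is a matter of eigenvalue localization.
Dmitriev and Dynkin \cite{DD} have confined the eigenvalues to a sector which
depends on the number of nodes. Kellogg and Stephens \cite{KS} have replaced
this number by the length of the longest loop, and Kolchinsky, Ohga, and Ito
\cite{KOI} have recently obtained refinements in terms of cycle affinities and
winding numbers. For non-identical nodes, however, the spectrum of the coupling
matrix does not determine stability \cite{PL}.

Non-identical units are well understood on a single loop, where the secant
criterion \cite{AS} and its generalizations \cite{Pates,Cyclic} apply. Yang,
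Chen, and Qiu \cite{Cactus} also treat cactus networks. For general directed
networks, there are sufficient conditions based on gains and on the small phase
theorem, such as those of Wang, Chen, and Qiu \cite{WCQ} and of Kastendiek,
Niehues, and Hellmann \cite{KNH}. The phase conditions charge the largest phase
lag of any unit to the whole network. Frequency-domain analyses of the bullwhip
effect have been given by Ouyang and Daganzo \cite{OD} for chains and by Ouyang
and Li \cite{OL} for given networks.

In this contribution, we determine exactly which collections of non-identical
units are stable, at all gains, in every network of given maximum loop length.
The loops may overlap in any way. We also find the exact worst-case bullwhip
effect in these networks. To our knowledge, both results are new. Our method
borrows three ideas: the supporting lines of Dmitriev and Dynkin, the winding
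number of an eigenvector along a loop \cite{KOI}, and the multiplicative cycle
inequalities of revealed preference theory \cite{Varian}. The new step is a
choice of supporting lines for which each loop is affected by at most $m$
units, although these need not lie on the loop.

Section~\ref{model} introduces the model. Section~\ref{net} derives the
stability threshold and the bullwhip bound and discusses examples.
Section~\ref{bus} applies the results to business cycles.
Sections~\ref{sum} and~\ref{fut} give a summary and open questions.

\section{Input-Output Model with Non-Identical Units}\label{model}

Let $n_i$, $q_i$, and $y_i$ be the deviations of the inventory, the production
rate, and the final demand of unit $i\in\{1,\dots,u\}$ from their stationary
values. We study the equations
\begin{align}
 \frac{dn_i}{dt}&=\Big(1+\frac{k_i}{g_i}\Big)q_i-\sum_jc_{ij}q_j-y_i ,
 \label{n}\\
 \frac{dq_i}{dt}&=-g_i\Big(V_in_i+W_i\frac{dn_i}{dt}\Big)-\epsilon_iq_i .
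 \label{q}
\end{align}
Herein, $V_i>0$ and $W_i\ge0$ describe the reactions to the inventory and to its
trend, and $\epsilon_i\ge0$ the relaxation to the normal production rate. We
assume $W_i+\epsilon_i>0$. The \emph{gain} $g_i>0$ sets the overall strength of
the inventory feedback, and $k_i\ge0$ represents price adjustment. For $k_i=0$,
this is the linearized supply network model of Ref.~\cite{HL} with individual
parameters. For $\epsilon_i=0$, it is the business cycle model (see
Sec.~\ref{bus}).

The input matrix $\mathbf C=(c_{ij})$ defines a graph with a link $i\to j$
whenever $c_{ij}>0$. A \emph{loop} is a directed cycle without repeated units.
For $1\le m\le u$, let $\mathcal C_m$ be the set of non-negative matrices with
spectral radius below 1 and without loops of more than $m$ units.
Self-consumption $c_{ii}>0$ is allowed. The case $m=u$ covers all productive
economies.

\subsection{Frequency Response and Phase Excess}

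We define
\begin{equation}
 z_i(s)=k_i+\frac{s(s+\epsilon_i)}{V_i+W_is},\qquad
 w_i(s)=1+\frac{z_i(s)}{g_i}.
\end{equation}
Eliminating the inventories shows that $s$ with $\RE s\ge0$ is an eigenvalue of
the system (\ref{n}), (\ref{q}) if and only if
\begin{equation}
 \det[\diag(w_i(s))-\mathbf C]=0 .\label{char}
\end{equation}
The system is called \emph{stable} if all $2u$ eigenvalues have negative real
parts. A periodic demand $y_i=\RE(\hat y_i\ee^{\ii\omega t})$ then causes
stationary oscillations $q_i=\RE(x_i\ee^{\ii\omega t})$ with
\begin{equation}
 w_ix_i=\sum_jc_{ij}x_j+\hat y_i ,\qquad w_i=w_i(\ii\omega).\label{resp}
\end{equation}
For $\omega>0$, the imaginary part of $z_i(\ii\omega)$ is positive. We can
therefore write $\arg z_i(\ii\omega)=\pi/2+\delta_i(\omega)$ with
$|\delta_i|<\pi/2$, where
\begin{equation}
 \tan\delta_i(\omega)=
 \frac{(V_i-\epsilon_iW_i-k_iW_i^2)\,\omega^2-k_iV_i^2}
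 {\omega\,(\epsilon_iV_i+W_i\omega^2)} .\label{delta}
\end{equation}
The \emph{phase excess} $\delta_i$ does not depend on the gain. We call a unit
\emph{resonant} if $\delta_i>0$. A unit with $k_i=0$ and $V_i=\epsilon_iW_i$
has $\delta_i\equiv0$ and is called \emph{neutral}. We write $a^+=\max(a,0)$.

\subsection{Sequential Supply Chains and Supply Circles}\label{chain}

As $g_i$ decreases from $\infty$ to 0, the point $w_i$ moves along the ray
$1+\tau\ii\ee^{\ii\delta_i}$, $\tau>0$. Its argument $\varphi_i$ runs through
the interval $(0,\delta_i+\pi/2)$, and
\begin{equation}
 |w_i|=\frac{\cos\delta_i}{\cos(\varphi_i-\delta_i)} .\label{ray}
\end{equation}
In a sequential supply chain, $x_i=x_{i+1}/w_i$. A resonant unit can thus
amplify oscillations by a factor of up to $1/\cos\delta_i$, which is reached
for $\varphi_i=\delta_i$.

If the units of a set $B$ form a supply circle whose input coefficients have
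the product $c<1$, and the other units are isolated, then $s$ is an eigenvalue
whenever
\begin{equation}
 \prod_{i\in B}w_i(s)=c .\label{circle}
\end{equation}
We will see that these two elementary structures are the worst cases among all
networks.

\section{Network Effects}\label{net}

\subsection{The Load of a Production Unit}

Fix a frequency $\omega>0$ and an auxiliary angle $\gamma\in(0,\pi/2)$, and put
$\kappa=\tan\gamma$. We define $h_\gamma(d)=0$ for $d\le-\gamma$ and
\begin{equation}
 h_\gamma(d)=\int_{-\gamma}^{d}(\tan\xi+\kappa)\,d\xi
 =\kappa(d+\gamma)+\ln\frac{\cos\gamma}{\cos d}\label{h}
\end{equation}
for $-\gamma\le d<\pi/2$. This function is non-decreasing and convex. The
\emph{load} of unit $i$ is
\begin{equation}
 L_i=\begin{cases}
 h_\gamma(\delta_i)&\text{if }\varphi_i\le\delta_i+\gamma,\\
 (\kappa\varphi_i-\ln|w_i|)^+&\text{otherwise.}
 \end{cases}\label{L}
\end{equation}
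To interpret it, consider $\kappa\arg\zeta-\ln|\zeta|$ for points $\zeta$ on
the ray of Sec.~\ref{chain}. By (\ref{ray}), this is a concave function of
$\arg\zeta$ with the maximum $h_\gamma(\delta_i)$, attained at
$\arg\zeta=(\delta_i+\gamma)^+$. The load is the positive part of its maximum
over $\arg\zeta\ge\varphi_i$. In particular,
\begin{equation}
 0\le L_i\le h_\gamma(\delta_i).\label{Lh}
\end{equation}
Our central assumption is the \emph{load condition}
\begin{equation}
 \sum_{i\in B}L_i\le2\pi\kappa
 \quad\text{for every set $B$ of at most $m$ units.}\label{LC}
\end{equation}
Appendix~\ref{appA} constructs numbers $\sigma_i\ge0$ and
$d_i\in[-\gamma,\delta_i^+]$ with $h_\gamma(d_i)=L_i$ and
\begin{equation}
 \RE\big[w_i\,\ee^{-(\kappa+\ii)\sigma_i}\,\ee^{-\ii d}\big]\ge\cos d
 \quad\text{for all }d\in[d_i,\pi/2).\label{P}
\end{equation}
In the first case of (\ref{L}), they are simply $\sigma_i=0$ and
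$d_i=\delta_i$.

\subsection{General Method of Solution}

Non-identical units cannot be decoupled by a normal form of $\mathbf C$. We
therefore work directly with the complex amplitudes $x_i$. The following lemma
states that every amplitude level above that of the demand must be bridged by
a resonant unit.

\begin{lemma}
Let (\ref{LC}) hold for some $\gamma$, and let all row sums of
$\mathbf C\in\mathcal C_m$ be below 1. Let $\vec x$ solve (\ref{resp}) with
$|\hat y_i|\le r_0(1-\sum_jc_{ij})$ for all $i$, where $r_0\ge0$. Then, for
every $r$ with $r_0<r<\max_i|x_i|$, there is a unit $e$ with
\begin{equation}
 |x_e|\cos\delta_e^+\le r<|x_e| .\label{bridge}
\end{equation}
\end{lemma}

\begin{proof}
Let $A=\{i:|x_i|>r\}$, which is not empty. Suppose that
$|x_i|\cos\delta_i^+>r$ for all $i\in A$. For $i\in A$, we put
\[
 v_i=x_i\ee^{(\kappa+\ii)\sigma_i}=|v_i|\ee^{\ii\theta_i},\qquad
 \rho_i=\arccos(r/|v_i|).
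\]
As $|v_i|\ge|x_i|$, we have $d_i\le\delta_i^+<\rho_i<\pi/2$.

\emph{Step 1: Envelopes.} For $B\subseteq A$ and a constant
$b\in[-\gamma,0]$, we define
\begin{align*}
 Y_B(\theta)&=\max\big(\{\theta+b\}\cup
  \{\theta_e+d_e+2\pi l:\ \theta_e+2\pi l\le\theta\}\big),\\
 \Theta_B(\psi)&=\min\big(\{\psi-b\}\cup
  \{\theta_e+2\pi l:\ \theta_e+d_e+2\pi l\ge\psi\}\big),
\end{align*}
where $e$ runs through $B$ and $l$ through the integers. These definitions
give
\begin{equation}
 \Theta_B(\psi)\le\theta\iff\psi\le Y_B(\theta).\label{galois}
\end{equation}
The functions $Y_B(\theta)-\theta$ and $D_B(\psi)=\psi-\Theta_B(\psi)$ are
$2\pi$-periodic. Their values lie between $b$ and
$\max_i\delta_i^+<\pi/2$. Let
\[
 J_B=\int_0^{2\pi}\tan D_B(\psi)\,d\psi .
\]
The value $J_A$ is continuous in $b$ and non-negative for $b=0$. If $J_A\ge0$
for $b=-\gamma$, we choose $b=-\gamma$. Otherwise, we choose $b$ such that
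$J_A=0$. The same $b$ is used for all $B$. Thus,
\begin{equation}
 J_A\ge0,\qquad\text{and}\quad J_A>0\ \text{ implies }\ b=-\gamma .\label{JA}
\end{equation}

Suppose that $b=-\gamma$. Wherever $D_B(\psi)>-\gamma$, we have
$D_B(\psi)=\psi-\theta_e-2\pi l\in(-\gamma,d_e]$ for some $e\in B$ and some
$l$. Integrating the non-negative function $\tan D_B+\kappa$ over one period
therefore gives $J_B+2\pi\kappa\le\sum_{e\in B}h_\gamma(d_e)$. With
(\ref{LC}), we obtain
\begin{equation}
 J_B\le0\qquad\text{if }b=-\gamma\text{ and }|B|\le m.\label{JB}
\end{equation}

\emph{Step 2: A potential.} For a complex number $x$ with
$\RE(x\ee^{-\ii\psi})>0$, let
\[
 \Phi_B(x,\psi)=\ln\RE(x\ee^{-\ii\psi})+\int_0^\psi\tan D_B(\xi)\,d\xi .
\]
This function has three properties.
\begin{itemize}
\item[(i)] $\Phi_B(x,\psi+2\pi)=\Phi_B(x,\psi)+J_B$.
\item[(ii)] $\Phi_B(x\ee^{(\kappa+\ii)\sigma},\psi+\sigma)\ge\Phi_B(x,\psi)$
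for $\sigma\ge0$. Indeed, the logarithm grows by $\kappa\sigma$, while
$\tan D_B\ge-\kappa$.
\item[(iii)] For $x=|x|\ee^{\ii\theta}$ and $|\psi-\theta|<\pi/2$, the
potential is non-decreasing in $\psi$ up to $\psi=Y_B(\theta)$ and
non-increasing afterwards. This follows from (\ref{galois}), since almost
everywhere
\[
 \partial\Phi_B/\partial\psi=\tan(\psi-\Theta_B(\psi))-\tan(\psi-\theta).
\]
\end{itemize}

\emph{Step 3: Successors.} For $i\in A$, let $\psi_i$ be the point of
$[\theta_i-\rho_i,\theta_i+\rho_i]$ which is closest to $Y_A(\theta_i)$. Since
$Y_A(\theta_i)\ge\theta_i+d_i$ and $\rho_i>d_i$, we have
\[
 d_i\le\psi_i-\theta_i<\pi/2,\qquad a_i:=\RE(v_i\ee^{-\ii\psi_i})\ge r .
\]
Inequality (\ref{P}) with $d=\psi_i-\theta_i$ yields
$\RE(w_ix_i\ee^{-\ii\psi_i})\ge a_i$. Inserting (\ref{resp}), we find
\[
 a_i\le\sum_jc_{ij}\RE(x_j\ee^{-\ii\psi_i})+r_0\Big(1-\sum_jc_{ij}\Big).
\]
The last bracket is positive, and $r_0<a_i$. Hence, there is a unit $j$ with
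\begin{equation}
 c_{ij}>0\quad\text{and}\quad\RE(x_j\ee^{-\ii\psi_i})>a_i\ge r .\label{succ}
\end{equation}
We select one such $j$ as the successor of $i$. It belongs to $A$. Moreover,
\[
 \RE\big(v_j\ee^{-\ii(\psi_i+\sigma_j)}\big)
 =\ee^{\kappa\sigma_j}\RE(x_j\ee^{-\ii\psi_i})>r .
\]
Consequently, there is a unique integer $l_i$ with
$|\psi_i+\sigma_j-2\pi l_i-\theta_j|<\rho_j$.

Now let $B\subseteq A$ be any set with $Y_B(\theta_j)=Y_A(\theta_j)$. By (iii),
the angle $\psi_j$ maximizes $\Phi_B(v_j,\cdot)$ on
$[\theta_j-\rho_j,\theta_j+\rho_j]$. Using (\ref{succ}), (ii), and (i), we get
\begin{equation}
 \Phi_B(v_i,\psi_i)<\Phi_B(x_j,\psi_i)\le\Phi_B(v_j,\psi_i+\sigma_j)
 \le\Phi_B(v_j,\psi_j)+l_iJ_B .\label{step}
\end{equation}

\emph{Step 4: Closing a loop.} As $A$ is finite, following the successors
leads into a loop $\Gamma$ of the network, and $|\Gamma|\le m$. Let
$l=\sum_{i\in\Gamma}l_i$, which does not depend on $B$. Summing (\ref{step})
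over $\Gamma$ gives
\begin{equation}
 l\,J_B>0\quad\text{whenever }Y_B(\theta_j)=Y_A(\theta_j)
 \text{ for all }j\in\Gamma .\label{wind}
\end{equation}
For $B=A$, this and (\ref{JA}) imply $l>0$ and $b=-\gamma$. On the other hand,
each maximum $Y_A(\theta_j)$ is attained either by $\theta_j+b$ or by the term
of a single unit $e$. Collecting one such unit for each $j\in\Gamma$ which
needs one, we obtain a set $B$ with $|B|\le m$ to which (\ref{wind}) applies.
Then $J_B>0$, in contradiction to (\ref{JB}).
\end{proof}

\subsection{Stability Thresholds}

We first consider prescribed gains.

\begin{result}\label{R1}
Suppose that, for every $\omega>0$, the load condition (\ref{LC}) holds with
some $\gamma=\gamma(\omega)$. Then the system is stable for every input matrix
in $\mathcal C_m$.
\end{result}

\begin{proof}
The vector $\vec p=\sum_{l\ge0}\mathbf C^l\vec1$ is positive and satisfies
$\mathbf C\vec p=\vec p-\vec1$. Replacing $c_{ij}$ by $c_{ij}p_j/p_i$ makes
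all row sums smaller than 1. It changes neither the graph nor
Eq.~(\ref{char}).

If (\ref{char}) had a root $\ii\omega$ with $\omega>0$, then (\ref{resp})
would have a solution $\vec x\ne0$ with $\hat y_i=0$. The lemma with $r_0=0$
excludes this, because (\ref{bridge}) cannot hold for arbitrarily small
$r>0$. Negative $\omega$ follow by complex conjugation. At $s=0$, we have
$w_i\ge1$, so that the matrix in (\ref{char}) is strictly diagonally dominant.

The same holds for $\eta\mathbf C$ with $0\le\eta\le1$. The eigenvalues depend
continuously on $\eta$ and never meet the imaginary axis. For $\eta=0$, they
are the roots of
$s^2+[\epsilon_i+W_i(g_i+k_i)]s+V_i(g_i+k_i)$, which have negative real parts.
\end{proof}

The test may be applied separately to each strongly connected component, as
the determinant (\ref{char}) factorizes. It contains the small gain condition:
if all $|w_i|>1$, then $\varphi_i>\delta_i$ by (\ref{ray}), and all loads
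vanish for small $\gamma$. For $k_i=0$ and $g_i=1$, this happens at all
frequencies if $V_i\le\epsilon_i(W_i+\epsilon_i/2)$, which is the condition of
Ref.~\cite{HL} for the absence of the bullwhip effect. Result~\ref{R1}
continues to apply when some or all units violate it.

Let us now ask for stability at all gains. At each frequency, we denote the
$m$ largest phase excesses by $\delta_{(1)}\ge\dots\ge\delta_{(m)}$.

\begin{result}\label{R2}
The following statements are equivalent:
\begin{itemize}
\item[(a)] The system is stable for all gains and all
$\mathbf C\in\mathcal C_m$.
\item[(b)] Every supply circle of at most $m$ of the units is stable for all
gains.
\item[(c)] For every $\omega>0$, there is a $\gamma\in(0,\pi/2)$ with
\begin{equation}
 \sum_{i=1}^mh_\gamma(\delta_{(i)})\le2\pi\tan\gamma .\label{crit}
\end{equation}
\end{itemize}
If (c) fails, some supply circle shows exponentially growing oscillations.
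\end{result}

Indeed, (c) implies (a) by (\ref{Lh}) and Result~\ref{R1}, and (b) is a special
case of (a). If (c) fails, an unstable circle is constructed in
Appendix~\ref{appB}. There, we also eliminate $\gamma$. Let $\gamma_0$ be the
solution of
\begin{equation}
 \sum_{i=1}^m(\delta_{(i)}+\gamma_0)^+=2\pi .\label{g0}
\end{equation}
Then (\ref{crit}) can be satisfied if and only if either $\gamma_0\ge\pi/2$, or
\begin{equation}
 0<\gamma_0<\frac\pi2\quad\text{and}\quad
 \prod_{i\le m,\ \delta_{(i)}>-\gamma_0}
 \frac{\cos\delta_{(i)}}{\cos\gamma_0}\ge1 .\label{prod}
\end{equation}
For $m\ge5$ and $\delta_{(m)}\ge0$, \emph{the exact stability condition is
therefore} $\sum_{i\le m}\delta_{(i)}<2\pi$ \emph{together with}
\begin{equation}
 \prod_{i=1}^m\cos\delta_{(i)}\ \ge\
 \cos^m\bigg(\frac{2\pi-\sum_{i=1}^m\delta_{(i)}}{m}\bigg).\label{main}
\end{equation}
To leading order in small angles, it says that the mean and the root mean
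square of the $m$ largest phase excesses must add up to at most $2\pi/m$.
Neither the size of the network nor the number of its loops enters.

\subsection{The Bullwhip Effect in Networks with Loops}

As in Ref.~\cite{HL}, we normalize the flows such that $\sum_jc_{ij}\le1$, the
remaining share of product $i$ going to the consumers. We let the consumption
of each product oscillate with an amplitude of at most 1 and an arbitrary
phase, i.e.\ $|\hat y_i|\le1-\sum_jc_{ij}$.

\begin{result}\label{R3}
Under the assumption of Result~\ref{R1}, every normalized
$\mathbf C\in\mathcal C_m$ satisfies
\begin{equation}
 \max_i|x_i|\le\prod_{i=1}^u\frac1{\cos\delta_i^+(\omega)} .\label{whip}
\end{equation}
If condition (c) holds, the right-hand side is the exact supremum over all
gains, networks, and demands. If there are resonant units, it is attained by a
sequential supply chain.
\end{result}

\begin{proof}
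For the matrix $\eta\mathbf C$ with $\eta<1$, the lemma applies with $r_0=1$.
It shows that the interval $(0,\ln\max_i|x_i|)$ is covered by the intervals
$[\ln|x_e|+\ln\cos\delta_e^+,\ \ln|x_e|)$. Comparing lengths gives
(\ref{whip}). We can let $\eta\to1$, since (\ref{resp}) is uniquely solvable
for $\eta=1$ by Result~\ref{R1}.

For equality, we arrange the resonant units in a chain and choose their gains
such that $\varphi_i=\delta_i$ (see Sec.~\ref{chain}). Without resonant units,
the bound is 1, and an isolated unit approaches it for $g_i\to\infty$.
\end{proof}

This bound concerns the actual production rates rather than quasi-suppliers,
and it does not deteriorate near the stability threshold. We arrive at an
alternative: \emph{either some supply circle of at most $m$ units is unstable,
or no network in $\mathcal C_m$ has a larger bullwhip effect than the worst
sequential chain.}

\subsection{Examples of Supply Networks}\label{ex}

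In the following examples, $k_i=0$ and $\epsilon_i,W_i>0$. For
$V_i\ge\epsilon_iW_i$, Eq.~(\ref{delta}) gives a peak phase excess
$\delta_i^*$ with
\begin{equation}
 \sin\delta_i^*=\frac{V_i-\epsilon_iW_i}{V_i+\epsilon_iW_i}
 \quad\text{at}\quad\omega=\sqrt{\epsilon_iV_i/W_i}.
\end{equation}

\noindent{\bf Identical units:} For $m\ge2$, Eqs.~(\ref{g0}) and (\ref{prod})
reduce to $\delta^*\le\pi/m$. This is the sector bound of Kellogg and Stephens
\cite{KS}. For non-identical units, the small phase theorem \cite{WCQ} cannot
certify the whole class $\mathcal C_m$ beyond $\max_i\delta_i\le\pi/m$. The
reason is that it requires the largest $\arg z_i$ and the phase of the supply
matrix to add up to less than $\pi$, while uniform circles have phases
arbitrarily close to $\pi/2-\pi/m$.

\medskip
\noindent{\bf One resonant unit among neutral ones:} For $m\ge4$, the exact
condition is
\begin{equation}
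 \cos\delta^*\ge\cos^m\big[(2\pi-\delta^*)/m\big].\label{one}
\end{equation}
For large $m$, the admissible phase excess is asymptotically $2\pi/\sqrt m$
instead of $\pi/m$. Take, for instance, $V=1.5\,\epsilon W$, so that
$\sin\delta^*=1/5$. The sector bound guarantees stability for $m\le15$,
whereas (\ref{one}) holds precisely up to $m=906$.

\medskip
\noindent{\bf Units with different phase excesses:} Since $h_\gamma$ is convex,
replacing $\delta_{(1)},\dots,\delta_{(m)}$ by their mean can only lower the
left-hand side of (\ref{crit}). Hence, a mean of at most $\pi/m$ is necessary,
and a maximum of at most $\pi/m$ is sufficient. \emph{At a given mean,
heterogeneity of these phase excesses never improves the worst case.}

\medskip
\noindent{\bf Units with different time scales:} Consider copies of one
resonant unit with individual time scales $T_i$, i.e.\ $z_i(s)=z(T_is)$, and
let (\ref{one}) hold strictly. Then there are $\gamma$ and $\eta>0$ with
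$h_\gamma(\delta^*)+(m-1)h_\gamma(\eta)\le2\pi\kappa$. By (\ref{delta}), the
phase excess of each unit exceeds $\eta$ only within a compact band of positive
frequencies. If the $T_i$ are sufficiently far apart, these bands are
disjoint, and (\ref{crit}) holds at all frequencies. \emph{Heterogeneity of
the time scales thus raises the threshold from $\pi/m$ to about
$2\pi/\sqrt m$.} Copies of the above unit tolerate loops of 15 units if their
time scales agree, and of 906 units if they are sufficiently far apart.

\medskip
\noindent{\bf Units next to a loop:} It is not sufficient to test each loop of
a network separately. Let the neutral units $1,\dots,4$ form a circle, and
attach a fifth unit by $c_{51}=1$ and $c_{15}=1-\eta$, multiplying $c_{12}$ by
$\eta$. On their own, both loops are stable for all gains. Now choose
$g_1=\eta^{-2}$ and $g_5=G/\eta$. Eliminating $x_5$ gives the equation of the
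original circle, with $w_1$ replaced by
\[
 \big[w_1-(1-\eta)/w_5\big]/\eta=1+z_5(s)/G+O(\eta).
\]
For $\eta\to0$, unit 5 therefore takes the place of unit 1. If $\delta_5^*$ is
close to $\pi/2$, Eq.~(\ref{one}) fails for $m=4$, and the limiting circle is
unstable for suitable gains and coefficients. By Hurwitz's theorem, the
unstable root persists for small $\eta>0$. This is why the set $B$ in the proof
of the lemma may contain units outside of $\Gamma$.

\section{Business Cycles with Non-Identical Sectors}\label{bus}

In the linearized macroeconomic model of Refs.~\cite{HL,HLWB}, the price and
production deviations of each sector are proportional to each other up to a
constant of motion. These constants account for the zero eigenvalues of that
model. The remaining eigenvalues are those of (\ref{n}) and (\ref{q}) with
\[
 V_i=\nu_i,\quad W_i=\mu_i,\quad\epsilon_i=0,\quad k_i=C_i,\quad
 g_i=\hat\alpha_iD_i ,
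\]
in the notation of Ref.~\cite{HL}. Varying the gains means varying the ratios
$\hat\alpha_i$ between the speeds of output and price adjustment. Hence,
Result~\ref{R2} gives the exact condition under which these sectors cannot
produce growing oscillations for any such ratios and any input matrix in
$\mathcal C_m$.

For $C_i>0$, let $R_i=\nu_i/(C_i\mu_i^2)$. According to (\ref{delta}), the
supremum $\delta_i^*$ of the phase excess is given by
\begin{equation}
 \tan\delta_i^*=\frac{2\,[(R_i-1)^+]^{3/2}}{3\sqrt3\,R_i}.\label{Rstar}
\end{equation}
For $R_i>1$, it is attained at
$\omega^2=3C_i\nu_i^2/(\nu_i-C_i\mu_i^2)$. As $h_\gamma$ is non-decreasing, we
may insert the values $\delta_i^*$ into (\ref{crit}) or (\ref{main}). This
yields a sufficient condition with one number per sector and without a
frequency variable.

The condition is also necessary if the time scales of the sectors are
arbitrary. The substitution $\nu_i\to\nu_i/T_i^2$, $\mu_i\to\mu_i/T_i$ leaves
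$R_i$ unchanged and can bring all phase excesses arbitrarily close to
$\delta_i^*$ at a common frequency. The construction of Appendix~\ref{appB}
then applies, since it rests on strict inequalities. \emph{The stability of
the economy under all adjustment ratios, time scales, and input matrices in
$\mathcal C_m$ is thus decided by the $m$ largest values of
$\nu_i/(C_i\mu_i^2)$.}

\section{Summary}\label{sum}

We have studied supply networks whose units all have their own parameters. For
networks with loops of at most $m$ units, stability at all gains is equivalent
to the explicit condition (\ref{crit}) on the $m$ largest phase excesses. The
most unstable structure is a supply circle. As long as the circles are stable,
the most amplifying structure is a sequential chain, with the amplification
factor (\ref{whip}). Differences in the time scales of the units can stabilize
the system, while a spread of their phase excesses at a given mean cannot.

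These statements are exact for the class $\mathcal C_m$ with free gains. For
prescribed gains, Result~\ref{R1} is a sufficient condition, and
Appendix~\ref{appC} gives only a partial converse. For a single known input
matrix, tests which use its coefficients may certify cases that ours does not.
All results refer to the linearized dynamics.

\section{Future Research Directions}\label{fut}

\subsection{Prescribed Gains and Topologies}

An exact condition for prescribed gains would have to resolve the ties
described in Appendix~\ref{appC}. It would also be useful to know the threshold
for a fixed graph with free input coefficients. The last example of
Sec.~\ref{ex} shows that it cannot be found loop by loop.

\subsection{Other Ordering Policies and Non-Linear Dynamics}

The lemma uses the units only through the numbers $w_i$ in the upper
half-plane, so that it applies to other linear ordering policies with this
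property. Multi-goal control, where the feedback is not diagonal, and large
oscillation amplitudes are not covered.

\appendix

\section{Construction of the Auxiliary Angles}\label{appA}

We omit the index $i$ and write
$\tilde w=w\ee^{-(\kappa+\ii)\sigma}$. A point
$\zeta=1+\tau\ii\ee^{\ii d_0}$ with $\tau\ge0$ and $|d_0|<\pi/2$ satisfies
\begin{equation}
 \RE(\zeta\ee^{-\ii d})-\cos d=\tau\sin(d-d_0)\ge0
 \quad\text{for }d\in[d_0,\pi/2).\label{A1}
\end{equation}
We distinguish three cases and denote the required angle $d_i$ by $d_0$.

If $\varphi\le\delta+\gamma$, then $\delta>-\gamma$. We take $\sigma=0$ and
$d_0=\delta$, and (\ref{P}) follows from (\ref{A1}).

If $\varphi>\delta+\gamma$ and $L>0$, then (\ref{Lh}) provides a unique
$d_0\in(-\gamma,\delta]$ with $h_\gamma(d_0)=L=\kappa\varphi-\ln|w|$. We take
$\sigma=\varphi-d_0-\gamma>0$. Equation (\ref{h}) gives
\[
 \tilde w=\ee^{\ii(d_0+\gamma)}\cos d_0/\cos\gamma .
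\]
By (\ref{ray}), this point lies on the ray with phase excess $d_0$, so that
(\ref{A1}) applies again.

If $\varphi>\delta+\gamma$ and $L=0$, we take $\sigma=\varphi$ and
$d_0=-\gamma$. Then $\tilde w=|w|\ee^{-\kappa\varphi}$ is real and at least 1,
which implies (\ref{P}).

\section{Boundary between Damped and Growing Oscillations}\label{appB}

Let $H(\kappa)=\sum_{i\le m}h_\gamma(\delta_{(i)})-2\pi\kappa$ with
$\gamma=\arctan\kappa$. From (\ref{h}), we obtain
\[
 H'(\kappa)=\sum_{i\le m}(\delta_{(i)}+\gamma)^+-2\pi .
\]
Thus, $H$ decreases for $\gamma<\gamma_0$ and increases for
$\gamma>\gamma_0$.

If $\gamma_0\ge\pi/2$, then $H\le m\ln\cos\gamma+{\rm const}$ for $\gamma$
close to $\pi/2$. Hence, $H\to-\infty$, and (\ref{crit}) can be satisfied.

If $0<\gamma_0<\pi/2$, let $B$ contain those of the $m$ units for which
$\delta_i>-\gamma_0$. The minimum of $H$ is
$\sum_{i\in B}\ln(\cos\gamma_0/\cos\delta_i)$, which proves (\ref{prod}). If
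this minimum is positive, we put $\vartheta_i=\delta_i+\gamma_0$.

If $\gamma_0\le0$, let $B$ contain those of the $m$ units for which
$\delta_i>0$. Then $\sum_B\delta_i\ge2\pi$ and
$H\ge-\sum_B\ln\cos\delta_i>0$, so that (\ref{crit}) fails. We put
$\vartheta_i=2\pi\delta_i/\sum_B\delta_j\in(0,\delta_i]$.

Whenever (\ref{crit}) fails, we have thus found at most $m$ units and angles
with
\begin{equation}
 0<\vartheta_i<\delta_i+\frac\pi2,\qquad\sum_{i\in B}\vartheta_i=2\pi,\qquad
 \prod_{i\in B}\frac{\cos\delta_i}{\cos(\vartheta_i-\delta_i)}<1 .\label{B1}
\end{equation}
The inequalities are strict. They remain valid if $\delta_i$ is replaced by
$\arg z_i(s)-\pi/2$, where $s=\eta+\ii\omega$ with a small $\eta>0$. We choose
the gains such that $\arg w_i(s)=\vartheta_i$. By (\ref{ray}) and (\ref{B1}),
the product $c=\prod_Bw_i(s)$ is real and lies in $(0,1)$. According to
(\ref{circle}), the supply circle on $B$ with the coefficients $c^{1/|B|}$ has
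the eigenvalue $\eta+\ii\omega$. This completes the proof of Result~\ref{R2}.

\section{Sharpness for Prescribed Gains}\label{appC}

Let $\Lambda(\kappa)$ be the sum of the $m$ largest loads minus $2\pi\kappa$,
and put $\zeta_i=1+\tau_i(w_i-1)$. By the interpretation of (\ref{L}), the
function $\Lambda$ is the maximum of the affine functions
\[
 \kappa\Big(\sum_{i\in B}\arg\zeta_i-2\pi\Big)-\sum_{i\in B}\ln|\zeta_i|
\]
over all $|B|\le m$ and $\tau_i\ge1$. Suppose that, at some frequency,
$\Lambda$ has a positive minimum at a point $\kappa>0$ where it is
differentiable. Then a maximizing affine function has slope zero and a positive
value, i.e.\ $c=\prod_B\zeta_i$ lies in $(0,1)$.

Consider the circle on $B$ with the self-consumption $c_{ii}=1-1/\tau_i$ and
the coefficient $c^{1/|B|}/\tau_i$ on the link leaving unit $i$. It belongs to
$\mathcal C_m$, and its determinant (\ref{char}) at $s=\ii\omega$ is
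proportional to $\prod_B\zeta_i-c=0$. Hence, it is not stable. A failure of the
load condition therefore exhibits a network which is not stable, except
possibly when the infimum of $\Lambda$ is not attained or lies at a tie between
different sets $B$.

\begin{thebibliography}{99}

\bibitem{HL} D. Helbing and S. L\"ammer, Supply and production networks: From
the bullwhip effect to business cycles, arXiv:cond-mat/0411486 (2004).

\bibitem{HLWB} D. Helbing, S. L\"ammer, U. Witt, and T. Brenner,
{\it Physical Review E} {\bf 70}, 056118 (2004).

\bibitem{HLSSP} D. Helbing, S. L\"ammer, T. Seidel, P. \v{S}eba, and
T. P{\l}atkowski, {\it Physical Review E} {\bf 70}, 066116 (2004).

\bibitem{NJP} D. Helbing, {\it New Journal of Physics} {\bf 5}, 90 (2003).

\bibitem{DD} N. Dmitriev and E. Dynkin, {\it Izv. Akad. Nauk SSSR Ser. Mat.}
{\bf 10}, 167 (1946).

\bibitem{KS} R. B. Kellogg and A. B. Stephens, {\it Linear Algebra and its
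Applications} {\bf 20}, 179 (1978).

\bibitem{KOI} A. Kolchinsky, N. Ohga, and S. Ito, Cycle affinity and winding
localize eigenvalues of Markov generators, arXiv:2605.15884 (2026).

\bibitem{PL} X. Peng and F. Liu, Information-induced conservatism frontier of
distributed stability certificates, arXiv:2610.29757 (2026).

\bibitem{AS} M. Arcak and E. D. Sontag, {\it Automatica} {\bf 42}, 1531 (2006).

\bibitem{Pates} R. Pates, A generalisation of the secant criterion,
arXiv:2305.02088 (2023).

\bibitem{Cyclic} C. Chen, W. Chen, D. Zhao, J. Chen, and L. Qiu, A cyclic small
phase theorem, arXiv:2312.00956 (2023).

\bibitem{Cactus} X. Yang, W. Chen, and L. Qiu, The $\theta$-symmetric SRG with
applications to stability of cactus dynamic networks, arXiv:2608.12591 (2026).

\bibitem{WCQ} D. Wang, W. Chen, and L. Qiu, Synchronization of diverse agents
via phase analysis, arXiv:2211.04261 (2022).

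\bibitem{KNH} N. Kastendiek, J. Niehues, and F. Hellmann, A unified theory of
edge weights: Stability of general Laplacian networks from matrix phases and
asymmetry Rayleigh ratios, arXiv:2604.18017 (2026).

\bibitem{OD} Y. Ouyang and C. F. Daganzo, {\it Management Science} {\bf 52},
1544 (2006).

\bibitem{OL} Y. Ouyang and X. Li, {\it European Journal of Operational
Research} {\bf 201}, 799 (2010).

\bibitem{Varian} H. R. Varian, {\it Review of Economic Studies} {\bf 50}, 99
(1983).

\end{thebibliography}
\end{document}
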